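\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\Tr}{\operatorname{Tr}}
\title{Exact Boundary Data for Parabolic Equations of $p$-Laplace Type.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction.}

This paper determines the lateral values $\gamma$ for which the problem
\begin{subequations}\label{problem}
\begin{align}
\partial_t u-\nabla\cdot A(x,t,\nabla u)&=f &&\text{in } Q_+=\Omega\times\R_+,\\
u&=\gamma &&\text{on } \partial\Omega\times\R_+,\\
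u&=u_0 &&\text{on } \Omega\times\{0\}
\end{align}
\end{subequations}
has a solution of finite energy, that is, one in $L^p(\R_+;W^{1,p}(\Omega))$. The set $\Omega\subset\R^n$ is bounded and open, and $1<p<\infty$. The field $A$ is monotone and grows like $|\nabla u|^{p-2}\nabla u$; see Section 4.

For the stationary problem in a Lipschitz domain the answer is Gagliardo's space $W^{1-1/p,p}(\partial\Omega)$ \cite{G}. For linear parabolic equations it is $H^{1/2,1/4}(\partial\Omega\times\R_+)$, see \cite{LM,C,F}. The Hilbert space theory has also been applied to quasilinear equations \cite{EH}.

For general $p$ the closest result is due to Fontes \cite[Theorem 4.8]{F}. For smooth $\Omega$ and strictly monotone $A$ he constructs a space $X=X^{1,1/2}(Q_+)$ of functions with gradient in $L^p$ and half a time derivative in $L^2$. He proves unique solvability when the initial and lateral values are those of some $g\in X$. The source may lie in a space, here called $Y_+$, of sums of space derivatives of $L^{p/(p-1)}$-functions and half time derivatives of $L^2$-functions. This is a sufficient condition on an extension of the data, as is the customary hypothesis on $\partial_tg$ (see e.g.\ \cite{AL}). Only for $p=2$ does \cite{F} identify the lateral values and obtain an isomorphism between solutions and data. The mixed norm trace theorems of \cite{We,JS} do not apply to $X$, since they measure all derivatives in the same norm.

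Our main result, Theorem \ref{main}, settles the question for every $p$. For a Lipschitz domain it contains the following.

\medskip
\noindent{\it Let $f\in Y_+$ and $u_0\in L^2(\Omega)$. Then \eqref{problem} has a finite energy solution if and only if $\gamma\in L^p(\R_+;W^{1-1/p,p}(\partial\Omega))$ and
\begin{equation}\label{introcond}
\int_{\partial\Omega}\int_0^\infty\!\!\int_0^\infty
\frac{|\gamma(y,t)-\gamma(y,s)|^{3-2/p}}{|t-s|^{2-1/p}}\,ds\,dt\,d\sigma(y)<\infty.
\end{equation}
The solution is unique and belongs to $X$. If $A$ is strictly monotone, then $u\mapsto(f,\gamma,u_0)$ is a homeomorphism from $X$ onto the product of the three data spaces.}
\medskip

In particular $\gamma$ and $u_0$ need not satisfy any compatibility condition. The exponents reflect the scaling of the equation, by which a change of size $a$ during a time $h$ is felt to the depth $(a^{p-2}h)^{1/p}$. The integrand in \eqref{introcond} is this depth times $a^2/h^2$. For $p\ne2$ the depth depends on the amplitude, and we prove that the lateral trace then has no bounded linear right inverse (Theorem \ref{nolinear}). The same results hold, with other exponents, for fractal domains such as the von Koch snowflake.

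We also treat rougher sets. Fontes' theorem remains true for every bounded open set and without strict monotonicity (Corollary \ref{fontes}), but already in a cusp it misses admissible data. Theorem \ref{hardy} gives a necessary and sufficient condition in terms of the distance to the boundary, and shows that this condition is the right one exactly when $\Omega$ admits Hardy's inequality. For $p>n$ this covers all bounded open sets. For sets without Hardy's inequality we have only the implicit criterion of Theorem \ref{general}.

The use of the Hilbert transform in Section 2 is an idea of Kaplan \cite{K} and Fontes \cite{F0,F}. Our main step is to reduce solvability to independent minimization problems in the time variable, one for each Whitney cube. These one-dimensional problems are studied in Section 3.

\section{Some preliminaries on time derivatives.}

Put $Q=\Omega\times\R$ and $p'=p/(p-1)$. Functions on $Q_+$ are extended by zero to $Q$. A subscript $+$ on a space denotes the elements that vanish for $t<0$. Constants in $\lesssim$ and $\sim$ never depend on the functions being estimated. We use the spaces
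\[
\E=L^p(\R;W^{1,p}(\Omega)),\quad \V=L^p(\R;W^{1,p}_0(\Omega)),\quad
\W=\{w\in\V;\ \partial_tw\in\V^*\}.
\]
The norm of $\V$ is $\|\nabla w\|_p$, and $\V^*$ consists of the distributions $\nabla\cdot F$ with $F\in L^{p'}(Q)$. For an interval $J$ let
\[
[u]_J^2=\int_\Omega\iint_{J\times J}\frac{|u(x,t)-u(x,s)|^2}{|t-s|^2}\,ds\,dt\,dx,\qquad [u]=[u]_{\R}.
\]
The Hilbert transform $\mathcal H$ in $t$ is bounded on $\V$ and on $L^2(Q)$. By Plancherel's theorem
\begin{equation}\label{hilbert}
[\mathcal Hu]^2=[u]^2=2\pi\Big|\iint_Q\partial_tu\,\mathcal Hu\Big|
\quad\text{if } u,\partial_tu\in L^2(Q).
\end{equation}

Let $\eta_\epsilon$ be an even mollifier on $\R$. Put $\kappa_\epsilon=\eta_\epsilon-\eta_{1/\epsilon}$ and $u^\epsilon=\kappa_\epsilon*u$, with convolution in $t$. As $\epsilon\to0$ we have $u^\epsilon\to u$ in every Banach space valued $L^r(\R)$, $1<r<\infty$. Clearly $[u^\epsilon]\le2[u]$, and $\|u^\epsilon\|_2\le C_\epsilon[u]$ because $\int\kappa_\epsilon=0$. Applying Plancherel's theorem to $u^\epsilon$ and letting $\epsilon\to0$, we get
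\begin{equation}\label{parts}
|\langle\partial_tu,\Phi\rangle|\lesssim[u][\Phi],\qquad u\in L^p(Q),\ \Phi\in\D(Q).
\end{equation}
We also note that $[\psi*u]\le C_\psi\|u\|_2$ for $\psi\in\D(\R)$.

\begin{definition}
Let $Y$ be the Banach space of $f\in\D'(Q)$ such that
\[
|\langle f,\Phi\rangle|\le C(\|\nabla\Phi\|_p+[\Phi]),\qquad\Phi\in\D(Q),
\]
normed by the least such $C$. For $\xi\in\D'(Q)$ put
\[
N(\xi)=\inf\big\{\|\nabla z\|_p^p+\|F\|_{p'}^{p'};\ \xi=\partial_tz+\nabla\cdot F,\ z\in\V,\ F\in L^{p'}(Q)\big\},
\]
and let $Z=\{\xi;\ N(\xi)<\infty\}$.
\end{definition}

For small $p$ the space $W^{1,p}_0(\Omega)$ is not contained in $L^2(\Omega)$. The next lemma makes up for this.

\begin{lemma}\label{trunc}
$\D(Q)$ is dense in $\V\cap L^2(Q)$. If $v\in\V$ and $|\iint v\Phi|\le C(\|\nabla\Phi\|_p+\|\Phi\|_2)$ for all $\Phi\in\D(Q)$, then $v\in L^2(Q)$.
\end{lemma}
{\bf Proof.}
For $v\in\V$ let $v_k=1_{\{|t|<k\}}\max(-k,\min(v,k))$. Then $v_k\to v$ in $\V$, and also in $L^2$ if $v\in L^2$. Choose test functions supported in $|t|<k+1$ that tend to $v_k$ in $\V$ and a.e. Compose them with a function in $\D(\R)$ that is the identity on $[-k,k]$. The new sequence has the same properties and is uniformly bounded, so it also converges in $L^2$. This proves density. Under the second hypothesis it gives
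\[
\|v_k\|_2^2\le\iint vv_k\le C(\|\nabla v\|_p+\|v_k\|_2),
\]
so $\|v_k\|_2$ is bounded. $\Box$

\begin{lemma}\label{energy}
(a) If $w\in\V$ and $\partial_tw\in Y$, then $[w]\lesssim\|\nabla w\|_p+\|\partial_tw\|_Y$.

(b) If $w\in\W$, then $w\in C_0(\R;L^2(\Omega))$ and
$\|w(t)\|_2^2=2\int_{-\infty}^t\langle\partial_tw(s),w(s)\rangle\,ds$.
In particular $\langle\partial_tw,w\rangle=0$ in the duality of $\V^*$ and $\V$.
\end{lemma}
{\bf Proof.}
Write $\kappa_\epsilon=\psi'$ with $\psi\in\D(\R)$. The functions $w^\epsilon=\psi*\partial_tw$ and $\partial_tw^\epsilon=\kappa_\epsilon*\partial_tw$ lie in $\V$ and satisfy the hypothesis of Lemma \ref{trunc}. Hence they lie in $L^2(Q)$. The inequality
\[
\Big|\iint\partial_tw^\epsilon\,\Phi\Big|\le\|\partial_tw\|_Y\big(\|\nabla\Phi^\epsilon\|_p+[\Phi^\epsilon]\big)
\]
extends by density to $\Phi\in\V\cap L^2(Q)$. With $\Phi=\mathcal Hw^\epsilon$, \eqref{hilbert} gives
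$[w^\epsilon]^2\lesssim\|\partial_tw\|_Y(\|\nabla w\|_p+[w^\epsilon])$.
Fatou's lemma proves (a).

By the same density, the pairing of an element of $\V^*\cap L^2$ with one of $\V\cap L^2$ is the integral of their product. So (b) holds for the $w^\epsilon$ and for their differences. Since $w^\epsilon\to w$ in $\V$ and $\partial_tw^\epsilon\to\partial_tw$ in $\V^*$, the $w^\epsilon$ converge in $C_0(\R;L^2(\Omega))$, and (b) follows. $\Box$

\begin{lemma}\label{YZ}
(a) For $f\in Y$, $u\in L^p(Q)$ and $u_0\in L^2(\Omega)$ we have
\[
N(f)\lesssim\|f\|_Y^p+\|f\|_Y^{p'},\qquad N(\partial_tu)\lesssim[u]^2,\qquad
N(u_0\otimes\delta_0)\lesssim\|u_0\|_2^2.
\]

(b) An element of $Y$ supported in $\Omega\times\{0\}$ is zero.
\end{lemma}
{\bf Proof.}
If $|\langle\xi,\Phi\rangle|\le a\|\partial_t\Phi\|_{\V^*}+b\|\nabla\Phi\|_p$ on $\D(Q)$, then $N(\xi)\le a^p+b^{p'}$ by the Hahn--Banach theorem and reflexivity. By \eqref{hilbert} and Lemma \ref{energy},
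\[
[\Phi]^2+\|\Phi(\cdot,0)\|_2^2\lesssim\|\partial_t\Phi\|_{\V^*}\|\nabla\Phi\|_p .
\]
Now (a) follows from \eqref{parts} and the inequality $m\sqrt{xy}\le m^{2/p}x+m^{2/p'}y$, used with $m=1$, $[u]$ and $\|u_0\|_2$.

Let $f$ be as in (b). Put $\Phi_k=\psi(kt)\Phi$, where $\psi\in\D(\R)$ equals one near $0$. Then $\langle f,\Phi\rangle=\langle f,\Phi_k\rangle$ and $\|\nabla\Phi_k\|_p\to0$. The difference quotients defining $[\Phi_k]$ are bounded in $L^2(\Omega\times\R^2)$ and tend to zero a.e., hence weakly. By Mazur's theorem, convex combinations of the $\Phi_k$ tend to zero in $\|\nabla\cdot\|_p+[\,\cdot\,]$. Thus $\langle f,\Phi\rangle=0$. $\Box$

\medskip
We shall often reflect in time. Suppose that $u\in\E_+$ and $\partial_tu=\nabla\cdot F$ in $Q_+$, with $F\in L^{p'}$. For $\varphi\in\D(\Omega)$ the function $\int u\varphi\,dx$ is absolutely continuous up to $t=0$. Hence $\tilde u(x,t)=u(x,|t|)$ satisfies
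\begin{equation}\label{reflect}
\partial_t\tilde u=\nabla\cdot\big(\operatorname{sgn}(t)F(x,|t|)\big)\quad\text{in } Q.
\end{equation}

\begin{definition}
Let $B_{\cdot,0}=\{u\in\E_+;\ [u]<\infty\}$, $B_{0,0}=B_{\cdot,0}\cap\V$ and
\[
B_I=\{u\in\V_+;\ \partial_tu|_{Q_+}\in L^{p'}(\R_+;W^{-1,p'}(\Omega))\},
\]
with their natural norms. Let $X$ be the Banach space $B_{\cdot,0}+B_I$.
\end{definition}

By \eqref{reflect} and Lemma \ref{energy}, every $u\in B_I$ lies in $C_b([0,\infty);L^2(\Omega))$ and has $[u]_{\R_+}<\infty$. If $u=u_1+u_2$ with $u_1\in B_{\cdot,0}$ and $u_2\in B_I$, then $\partial_tu-u_2(0)\otimes\delta_0\in Y_+$ by \eqref{parts}. Lemma \ref{YZ}(b) shows that $u(0):=u_2(0)$ depends only on $u$. Moreover $[u]_{\R_+}\lesssim\|u\|_X$ and
\begin{equation}\label{graph}
\|u\|_\E+\|u(0)\|_2+\|\partial_tu-u(0)\otimes\delta_0\|_Y\lesssim\|u\|_X.
\end{equation}

{\bf Remark.} For smooth $\Omega$, the spaces $B_{\cdot,0}$, $B_{0,0}$, $B_I$ and $X$ are those of \cite{F} with the superscript $1,1/2$ omitted, and $Y_+$ is the source space $B^{1,1/2}_{0,\cdot}(Q_+)^*$; see \cite[Lemmas 4.3 and 4.7]{F}. Zero lateral values are defined there by closure of test functions, which is equivalent. Indeed, if $w\in\V$ and $[w]<\infty$, then $(w^\epsilon)^\epsilon$ lies in that closure by Lemma \ref{trunc}, and tends weakly to $w$.

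\section{Auxiliary estimates on the line and half-line.}

\begin{definition}
For $\phi\in L^p(\R)$ and $\ell>0$ let
\[
K_\ell(\phi)=\inf_v\int_\R\big(\ell^{-p}|\phi-v|^p+\ell^{p'}|v'|^{p'}\big)\,dt,
\]
where $v$ is locally absolutely continuous. For $0\le\beta\le1$ let
\begin{equation}\label{q}
q=2+\frac{\beta(p-2)}p,\qquad
I_\beta(\phi;J)=\iint_{J\times J}\frac{|\phi(t)-\phi(s)|^q}{|t-s|^{2-\beta/p}}\,ds\,dt,
\end{equation}
and write $I_\beta(\phi)=I_\beta(\phi;\R)$.
\end{definition}

The infimum is attained, by weak compactness. The function $K_\ell(\phi)$ is convex in $\phi$, at most $\ell^{-p}\|\phi\|_p^p$, and continuous in $(\ell,\phi)$. We shall use repeatedly that
\begin{equation}\label{K}
K_\ell(\phi+\psi)\lesssim K_\ell(\phi)+\ell^{-p}\|\psi\|_p^p,\qquad
K_\ell\sim K_{\ell_1}\ \text{ if } \ell\sim\ell_1.
\end{equation}
Note that $q>\beta$, and that $q$ lies strictly between $2$ and $p$ if $\beta>0$ and $p\ne2$.

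The next lemma is a homogeneous version of a known real interpolation formula, compare \cite[Section 2.4.2]{Tri}. We give a direct proof of the form we need.

\begin{lemma}\label{line}
For $\phi\in L^p(\R)$ and $0\le\beta\le1$,
\[
I_\beta(\phi)\sim\sum_{k\in{\bf Z}}2^{k\beta}K_{2^k}(\phi).
\]
\end{lemma}
{\bf Proof.}
Write $a=|\phi(t)-\phi(s)|$ and $h=|t-s|$. Where $a>0$, put $\lambda=(a^{p-2}h)^{1/p}$. The integrand in \eqref{q} is $\lambda^\beta a^2/h^2$. To prove $\lesssim$ it is therefore enough to show that
\begin{equation}\label{layer}
\iint_{\ell\le\lambda<2\ell}\frac{a^2}{h^2}\,ds\,dt\lesssim K_\ell(\phi).
\end{equation}
Let $v$ be the minimizer, $e=\phi-v$, and $\mathcal M$ the uncentered maximal operator. Then $a\le|e(t)|+|e(s)|+h\mathcal Mv'(t)$. On the part of the region where $2^i\le a<2^{i+1}$ we have $h\sim h_i:=\ell^p2^{i(2-p)}$. This part thus has measure at most
\[
Ch_i\big(|\{|e|\ge c2^i\}|+|\{\mathcal Mv'\ge c2^i/h_i\}|\big).
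\]
Now $2^{2i}/h_i=\ell^{-p}2^{ip}=\ell^{p'}(2^i/h_i)^{p'}$, and the sequences $2^i$ and $2^i/h_i$ are geometric with ratios $2$ and $2^{p-1}$. Summing over $i$, we bound the integral by $C(\ell^{-p}\|e\|_p^p+\ell^{p'}\|\mathcal Mv'\|_{p'}^{p'})$. The maximal theorem gives \eqref{layer}.

For the converse let $h\in2^{\bf Z}$. Let $P_h\phi$ be the continuous piecewise affine function whose value at each node $y\in h{\bf Z}$ is the mean of $\phi$ over $(y-h,y+h)$. In $L^p$, $P_h\phi$ tends to $\phi$ as $h\to0$ and to $0$ as $h\to\infty$. We have
\[
P_h\phi-P_{2h}\phi=\sum_{y\in h{\bf Z}}c_{h,y}\,(1-|t-y|/h)_+,
\]
where $|c_{h,y}|$ is at most a constant times the mean of $|\phi(t)-\phi(s)|$ over $(y-4h,y+4h)^2$. By Jensen's inequality,
\[
\sum_{h,y}|c_{h,y}|^qh^{\beta/p}\lesssim\sum_hh^{\beta/p-2}\iint_{|t-s|<8h}|\phi(t)-\phi(s)|^q\,ds\,dt\lesssim I_\beta(\phi).
\]
Let $\psi$ be any finite partial sum of this expansion of $\phi$. Let $\psi_j$ be the sum of its nonzero terms with $2^j\le(|c|^{p-2}h)^{1/p}<2^{j+1}$, and let $S_j$ be the sum of $c^2$ over these terms. The last inequality says that $\sum_j2^{j\beta}S_j\lesssim I_\beta(\phi)$.

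The terms of $\psi_j$ with $2^i\le|c|<2^{i+1}$ have comparable widths, so their supports have bounded overlap. Their heights $|c|$ and slopes $|c|/h$ are comparable to geometric sequences in $i$ with ratios greater than one. At each point, $|\psi_j|$ and $|\psi_j'|$ are therefore at most a constant times the largest height and slope present there. Hence
\[
\|\psi_j\|_p^p\lesssim\sum|c|^ph\lesssim2^{jp}S_j,\qquad
\|\psi_j'\|_{p'}^{p'}\lesssim\sum|c/h|^{p'}h\lesssim2^{-jp'}S_j.
\]
Taking $v=\sum_{j>k}\psi_j$, we obtain
\begin{align*}
2^{k\beta}K_{2^k}(\psi)\lesssim{}&\Big(\sum_{j\le k}2^{(j-k)(1-\beta/p)}(2^{j\beta}S_j)^{1/p}\Big)^p\\
&+\Big(\sum_{j>k}2^{(k-j)(1+\beta/p')}(2^{j\beta}S_j)^{1/p'}\Big)^{p'}.
\end{align*}
By Young's convolution inequality the sum over $k$ is at most $CI_\beta(\phi)$. Now let $\psi\to\phi$ in $L^p$ and use Fatou's lemma. $\Box$

\medskip
The absence of compatibility conditions comes from the classical fractional Hardy inequality.

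\begin{lemma}\label{halfline}
If $0<\beta\le1$ and $\phi\in L^p(\R)$ vanishes for $t<0$, then $I_\beta(\phi)\lesssim I_\beta(\phi;\R_+)$.
\end{lemma}
{\bf Proof.}
The difference of the two integrals is a constant times $\|\phi\|^q$, where the norm is that of $L^q(\R_+,t^{\beta/p-1}dt)$. Let $m(t)$ be the mean of $\phi$ over $(t,2t)$. Jensen's inequality gives $\|\phi-m\|^q+\|\phi-m(2\,\cdot)\|^q\lesssim I_\beta(\phi;\R_+)$. Since $m(t)\to0$ as $t\to\infty$,
\[
\phi=(\phi-m)+\sum_{k\ge0}\big(m(2^k\cdot)-m(2^{k+1}\cdot)\big).
\]
The $k$th term has norm $2^{-k\beta/(pq)}\|m-m(2\,\cdot)\|$, and the lemma follows. $\Box$

\section{The initial-boundary value problem.}

We assume that $A:Q_+\times\R^n\to\R^n$ satisfies the following, for a.e.\ $(x,t)$ and all $\zeta,\zeta_1\in\R^n$.
\begin{enumerate}
\item $A$ is measurable in $(x,t)$ and continuous in $\zeta$.
\item $(A(x,t,\zeta)-A(x,t,\zeta_1))\cdot(\zeta-\zeta_1)\ge0$.
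\item $A(x,t,\zeta)\cdot\zeta\ge c_0|\zeta|^p-a_0(x,t)$, where $c_0>0$ and $0\le a_0\in L^1(Q_+)$.
\item $|A(x,t,\zeta)|\le c_1|\zeta|^{p-1}+a_1(x,t)$, where $0\le a_1\in L^{p'}(Q_+)$.
\end{enumerate}
We call $A$ strictly monotone if the inequality in 2 is strict for $\zeta\ne\zeta_1$. For $t<0$ we set $A=|\zeta|^{p-2}\zeta$. We suppress $(x,t)$ and write
\[
Tu=\partial_tu-\nabla\cdot A(\nabla u)\in\D'(Q),\qquad u\in\E.
\]
With lateral values taken from $g\in\E_+$, the weak form of \eqref{problem} is
\begin{equation}\label{weak}
Tu=f+u_0\otimes\delta_0\quad\text{in }\D'(Q),\qquad u-g\in\V_+.
\end{equation}

\subsection{Arbitrary open sets.}

We use the following theorem \cite[Chapter 3, Section 1]{Li}. Let $L$ be a closed, densely defined linear operator from a reflexive Banach space to its dual, with $L\ge0$ and $L^*\ge0$. If $\mathcal A$ is monotone, continuous, bounded and coercive between the same spaces, then $L+\mathcal A$ is onto.

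\begin{theorem}\label{general}
Let $\Omega$ be bounded and open, $g\in\E_+$, and let $\xi\in\D'(Q)$ vanish for $t<0$. There is $u\in g+\V_+$ with $Tu=\xi$ if and only if $\xi-\partial_tg\in Z$. It is unique, and
\begin{equation}\label{apriori}
\|u\|_\E^p\lesssim\|g\|_\E^p+N(\xi-\partial_tg)+\|a_0\|_1+\|a_1\|_{p'}^{p'}.
\end{equation}
In particular, for $f\in Y_+$ and $u_0\in L^2(\Omega)$, problem \eqref{weak} is solvable if and only if $N(\partial_tg)<\infty$.
\end{theorem}
{\bf Proof.}
If $u$ is a solution, then $\xi-\partial_tg=\partial_t(u-g)-\nabla\cdot A(\nabla u)\in Z$. The difference of two solutions lies in $\W$, and it vanishes by Lemma \ref{energy}(b) and monotonicity.

Now let $\xi-\partial_tg=\partial_tz+\nabla\cdot F$ with $z\in\V$ and $F\in L^{p'}$. The operator $L=\partial_t:\W\to\V^*$ is closed and densely defined in $\V$. Polarizing Lemma \ref{energy}(b) gives $-L\subset L^*$, and testing with $\D(Q)$ gives the opposite inclusion. By conditions 1--4 and the quoted theorem there is $w\in\W$ with
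\[
\partial_tw-\nabla\cdot A(\nabla g+\nabla z+\nabla w)=\nabla\cdot F.
\]
Then $u=g+z+w$ satisfies $Tu=\xi$. Testing with $w$ gives $\iint(A(\nabla u)+F)\cdot\nabla w=0$. This yields \eqref{apriori} by the inequalities of Young and Poincar\'e.

The even reflection of $u|_{t<0}$ belongs to $\W$. For $t<0$, Lemma \ref{energy}(b) thus gives $\|u(t)\|_2^2=-2\int_{-\infty}^t\|\nabla u(s)\|_p^p\,ds$, so $u=0$ there. The last assertion follows from Lemma \ref{YZ}(a). $\Box$

\begin{corollary}\label{fontes}
Let $\Omega$ be bounded and open, $f\in Y_+$ and $g\in X$. There is a unique $u\in X$ with $Tu=f$ in $\D'(Q_+)$ and $u-g\in B_{0,0}$.
\end{corollary}
{\bf Proof.}
Put $\xi=f+g(0)\otimes\delta_0$. Then $\xi-\partial_tg\in Y\subset Z$, so Theorem \ref{general} gives a solution $u$. Since $\partial_t(u-g)\in Y$, Lemma \ref{energy}(a) shows that $u-g\in B_{0,0}$. Conversely, for any $u$ as in the statement, $Tu-\xi$ lies in $Y$ and is supported in $t=0$. It vanishes by Lemma \ref{YZ}(b), which proves uniqueness. $\Box$

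\subsection{Sets with a Hardy inequality.}

Let $\rho(x)=\operatorname{dist}(x,\partial\Omega)$. We say that $\Omega$ admits Hardy's inequality if
\begin{equation}\label{H}
\|\varphi/\rho\|_p\lesssim\|\nabla\varphi\|_p,\qquad\varphi\in W^{1,p}_0(\Omega).
\end{equation}
By Lewis \cite{Le}, this holds whenever the complement is uniformly $p$-fat. Examples are Lipschitz domains, simply connected plane domains and, when $p>n$, all bounded open sets. For $g\in\E$ we put
\[
M(g)=\int_\Omega K_{\rho(x)}(g(x,\cdot))\,dx.
\]

Let $R$ run through the dyadic Whitney cubes of $\Omega$, with sides $\ell_R$ \cite[Chapter VI]{St}. The cubes $R^*=\frac98R$ have bounded overlap, and $\rho\sim\ell_R$ on $R^*$. Take a partition of unity $0\le\theta_R\in\D(R^*)$ with $|\nabla\theta_R|\lesssim1/\ell_R$ and $\theta_R=1$ on $\frac12R$. Write $g_R(t)=\int g\theta_R\,dx/\int\theta_R\,dx$. Poincar\'e's inequality gives
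\begin{equation}\label{poincare}
\sum_R\ell_R^{-p}\iint_{R^*\times\R}|g-g_R|^p\lesssim\|\nabla g\|_p^p.
\end{equation}

\begin{lemma}\label{decouple}
If \eqref{H} holds and $g\in\E$, then
\[
N(\partial_tg)+\|\nabla g\|_p^p\sim\sum_R|R|K_{\ell_R}(g_R)+\|\nabla g\|_p^p\sim M(g)+\|\nabla g\|_p^p.
\]
\end{lemma}
{\bf Proof.}
The second equivalence follows from \eqref{K} and \eqref{poincare}. Call the sum $S$.

If $\partial_tg=\partial_tz+\nabla\cdot F$ with $z\in\V$, then $v=g_R-z_R$ has derivative $-\int F\cdot\nabla\theta_R\,dx/\int\theta_R\,dx$. Using this $v$ in the definition of $K$, we find
\[
|R|K_{\ell_R}(g_R)\lesssim\iint_{R^*\times\R}\big(|z/\rho|^p+|F|^{p'}\big).
\]
Summation and \eqref{H} give $S\lesssim N(\partial_tg)$.

Conversely, suppose that $S<\infty$. Let $v_R$ be the minimizer for $K_{\ell_R}(g_R)$, and put $G=\sum v_R\theta_R$. The series
\[
z=g-G=\sum_R(g-g_R)\theta_R+\sum_R(g_R-v_R)\theta_R
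\]
converge in $\V$, and $\|\nabla z\|_p^p\lesssim\|\nabla g\|_p^p+S$, by bounded overlap and \eqref{poincare}. The dual form of \eqref{H} gives
\[
\|\partial_tG\|_{\V^*}^{p'}\lesssim\|\rho\,\partial_tG\|_{p'}^{p'}\lesssim\sum_R|R|\ell_R^{p'}\|v_R'\|_{p'}^{p'}\le S.
\]
Since $\partial_tg=\partial_tz+\partial_tG$, the lemma is proved. $\Box$

\begin{theorem}\label{hardy}
Let $f\in Y_+$ and $u_0\in L^2(\Omega)$. If $\Omega$ admits Hardy's inequality and $g\in\E_+$, then \eqref{weak} is solvable if and only if $M(g)<\infty$. If $\Omega$ does not admit it, then \eqref{weak} is solvable for some $g\in\E_+$ with $M(g)=\infty$.
\end{theorem}
{\bf Proof.}
The first statement follows from Theorem \ref{general} and Lemma \ref{decouple}.

If \eqref{H} fails, choose $\varphi_k\in\D(\Omega)$, $k\ge1$, with $\|\nabla\varphi_k\|_p\le2^{-k}$ and $\|\varphi_k/\rho\|_p\ge k$. Let $g=\varphi_k(x)\sin(2\pi m_kt)$ for $k<t<k+1$, where the $m_k$ are positive integers, and let $g=0$ for $t<1$. Then $g\in\V_+$, so \eqref{weak} is solvable.

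Fix $x$ and let $v$ be the minimizer for $K=K_{\rho(x)}(g(x,\cdot))$. Integrate $g=(g-v)+v$ against $\sin(2\pi m_kt)$ over $(k,k+1)$, and integrate the second term by parts. This gives
\[
\tfrac12|\varphi_k|\le\rho K^{1/p}+(m_k\rho)^{-1}K^{1/p'},
\]
so $K\ge\min(|\varphi_k/4\rho|^p,|m_k\rho\varphi_k/4|^{p'})$. By monotone convergence we can choose each $m_k$ so large that $M(g)\ge(k/5)^p$. $\Box$

\medskip
{\bf Example.} The class in Theorem \ref{hardy} can be strictly larger than the one in Corollary \ref{fontes}. The cusp $\Omega=\{0<x_1<1,\ |x_2|<x_1^2\}$ satisfies \eqref{H}. Its part $\Omega_k$ where $2^{-k}<x_1<2^{1-k}$ has measure $\sim8^{-k}$, and $\rho\lesssim4^{-k}$ there. Fix nonzero $\psi,\phi\in\D((1,2))$ and put
\[
g=\sum_{k\ge1}b_k\psi(2^kx_1)\phi(t/\tau_k),\qquad b_k^2=8^k,\quad\lambda_k=2^{-3k/2},\quad\tau_k=\lambda_k^pb_k^{2-p}.
\]
Then $\|g\|_\E^p\lesssim\sum(2^k\lambda_k)^p<\infty$. The choice $v=g(x,\cdot)$ shows that $M(g)\lesssim\sum(4^{-k}/\lambda_k)^{p'}<\infty$. Thus $g$ is admissible.

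On the other hand, $\int_{\Omega_k}K_{\lambda_k}(g(x,\cdot))\,dx\ge c>0$ by scaling. If $u\in g+\V$, then \eqref{H} gives
\[
\lambda_k^{-p}\iint_{\Omega_k\times\R}|u-g|^p\lesssim(4^{-k}/\lambda_k)^p\|\nabla(u-g)\|_p^p\to0.
\]
By \eqref{K}, the integrals $\int_{\Omega_k}K_{\lambda_k}(u(x,\cdot))\,dx$ are bounded below by a positive constant for large $k$. Lemma \ref{line} with $\beta=0$ gives $[u]=\infty$. Since $B_I\subset\V$, no element of $X$ has the lateral values of $g$.

\subsection{Data prescribed on the boundary.}

Let $\Gamma=\partial\Omega$ and let $\sigma$ be the $d$-dimensional Hausdorff measure on $\Gamma$. We call $\Omega$ {\it regular} in each of two cases: it is a Lipschitz domain and $d=n-1$; or it is a uniform domain, $n-1<d<n$, and $\sigma(B(y,r))\sim r^d$ for $y\in\Gamma$ and $0<r\le1$. From now on $\Omega$ is regular, $\beta=n-d$, and $q$ is given by \eqref{q}. Let $\mathcal B$ be the Besov space with norm
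\[
\|\gamma\|_{\mathcal B}^p=\int_\Gamma|\gamma|^p\,d\sigma+\iint_{y\ne y'}\frac{|\gamma(y)-\gamma(y')|^p}{|y-y'|^{d+p-\beta}}\,d\sigma(y)\,d\sigma(y').
\]
In the Lipschitz case $\beta=1$, $q=3-2/p$ and $\mathcal B=W^{1-1/p,p}(\Gamma)$.

Let $x_R$ be the center of $R$, and put $\Delta_R=\Gamma\cap B(x_R,C_0\ell_R)$ with $C_0$ fixed and large. Let $\gamma_R$ be the mean of $\gamma$ over $\Delta_R$. Regularity enters only through the following known facts.
\begin{enumerate}
\item[(i)] $\sigma(\Delta_R)\sim\ell_R^d$. Each $y\in\Gamma$ lies in $\Delta_R$ for boundedly many $R$ of any given size. For every $r\le1$ it lies in some $\Delta_R$ with $\ell_R\sim r$, by the interior corkscrew condition.
\item[(ii)] Inequality \eqref{H} holds, since $d>n-p$ makes the complement uniformly $p$-fat \cite{Le}.
\item[(iii)] The trace $\Tr:W^{1,p}(\Omega)\to\mathcal B$ is bounded and has kernel $W^{1,p}_0(\Omega)$. The Whitney operator $E\gamma=\sum\gamma_R\theta_R$ is a bounded right inverse \cite{G,JW,Wa}.
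\end{enumerate}
We apply $\Tr$ and $E$ at each fixed time.

\begin{definition}
Put $\I(\gamma;J)=\int_\Gamma I_\beta(\gamma(y,\cdot);J)\,d\sigma(y)$ and $\I(\gamma)=\I(\gamma;\R)$. Let $\T$ be the space of functions on $\Gamma\times\R_+$ for which
\[
\|\gamma\|_\T=\|\gamma\|_{L^p(\R_+;\mathcal B)}+\I(\gamma;\R_+)^{1/q}<\infty.
\]
\end{definition}

\begin{lemma}\label{trace}
Let $g\in\E$ and $\gamma=\Tr g$. Then
\begin{equation}\label{traceest}
N(\partial_tg)+\|g\|_\E^p\sim\I(\gamma)+\|g\|_\E^p.
\end{equation}
If these quantities are finite, there is $G\in g+\V$ with $[G]<\infty$.
\end{lemma}
{\bf Proof.}
We first show that
\begin{equation}\label{compare}
\sum_R\ell_R^{\beta-p}\iint_{\Delta_R\times\R}|\gamma-g_R|^p\,d\sigma\,dt\lesssim\|g\|_\E^p.
\end{equation}
By (i), the sum of $\ell_R^{\beta-p-d}$ over all $R$ with $y,y'\in\Delta_R$ is at most $C|y-y'|^{\beta-p-d}$. Jensen's inequality and (iii) thus give \eqref{compare} with $\gamma_R$ in place of $g_R$. Next, $g-E\gamma$ lies in $\V$ and equals $g-\gamma_R$ on $\frac12R$. So \eqref{H} and \eqref{poincare} give $\sum\ell_R^{n-p}\|g_R-\gamma_R\|_p^p\lesssim\|g\|_\E^p$. These two estimates prove \eqref{compare}.

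By \eqref{K}, \eqref{compare} and Lemma \ref{decouple}, the left side of \eqref{traceest} is comparable to
\[
\|g\|_\E^p+\int_\Gamma\ \sum_{R:\,y\in\Delta_R}\ell_R^\beta K_{\ell_R}(\gamma(y,\cdot))\,d\sigma(y).
\]
By (i), the inner sum is at most $C\sum_{k}2^{k\beta}K_{2^k}(\gamma(y,\cdot))$, and at least a constant times the part of this series with $k\le0$. The part with $k>0$ is at most $C\|\gamma(y,\cdot)\|_p^p$, because $\beta<p$. Lemma \ref{line} now gives \eqref{traceest}.

For the last statement let $v_R$ be the minimizer for $K_{\ell_R}(\gamma_R)$, and put $G=\sum v_R\theta_R$. We have
\begin{align*}
K_{2^k}(v_R)&\le(2^k/\ell_R)^{p'}K_{\ell_R}(\gamma_R)&&\text{if }2^k\le\ell_R,\\
K_{2^k}(v_R)&\lesssim K_{2^k}(\gamma_R)+(\ell_R/2^k)^pK_{\ell_R}(\gamma_R)&&\text{if }2^k>\ell_R.
\end{align*}
Lemma \ref{line} with exponent $0$ gives $I_0(v_R)\lesssim\sum_{2^k\ge\ell_R}K_{2^k}(\gamma_R)$. Using bounded overlap and then the convexity of $K$, we obtain
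\begin{align*}
\|G-E\gamma\|_\V^p+[G]^2&\lesssim\sum_R|R|\sum_{2^k\ge\ell_R}K_{2^k}(\gamma_R)\\
&\lesssim\int_\Gamma\sum_kK_{2^k}(\gamma(y,\cdot))\sum_{R:\,y\in\Delta_R,\ \ell_R\le2^k}\ell_R^\beta\,d\sigma(y).
\end{align*}
Since $\beta>0$, the innermost sum is at most $C2^{k\beta}$. The whole expression is therefore at most $C\I(\gamma)$. In particular the series for $G-E\gamma$ converges in $\V$. $\Box$

\medskip
We can now prove the main theorem.

\begin{theorem}\label{main}
Let $1<p<\infty$, let $\Omega$ be regular, and let $A$ satisfy 1--4.
\begin{enumerate}
\item[(a)] Let $f\in Y_+$ and $u_0\in L^2(\Omega)$. There is $u\in\E_+$ with
\[
Tu=f+u_0\otimes\delta_0,\qquad\Tr u=\gamma
\]
if and only if $\gamma\in\T$. This $u$ is unique.
\item[(b)] If $u\in\E_+$ and $Tu=f$ in $\D'(Q_+)$ for some $f\in Y_+$, then $u\in X$. In particular $u$ has an initial value in $L^2(\Omega)$.
\item[(c)] The map
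\[
X\ni u\mapsto\big(Tu-u(0)\otimes\delta_0,\ \Tr u,\ u(0)\big)\in Y_+\times\T\times L^2(\Omega)
\]
is a continuous bijection. It is a homeomorphism if $A$ is strictly monotone.
\item[(d)] If $f=0$ and $a_0=a_1=0$, the solution in (a) satisfies
\[
\|u\|_\E^p\sim\|u_0\|_2^2+\|\gamma\|_{L^p(\R_+;\mathcal B)}^p+\I(\gamma;\R_+).
\]
\end{enumerate}
\end{theorem}
{\bf Proof.}
(a) If $u$ exists, then $\partial_tu\in Z$, so $\gamma\in\T$ by Lemma \ref{trace}. Conversely, if $\gamma\in\T$, then $E\gamma\in\E_+$, and Lemmas \ref{trace} and \ref{halfline} give
\begin{equation}\label{ext}
\|E\gamma\|_\E^p+N(\partial_tE\gamma)\lesssim\|\gamma\|_{L^p(\R_+;\mathcal B)}^p+\I(\gamma;\R_+).
\end{equation}
Theorem \ref{general} applies with $g=E\gamma$.

(b) By Corollary \ref{fontes} there is $u_1\in B_{0,0}$ with $Tu_1=f$ in $Q_+$. By \eqref{reflect}, the even reflection of $u-u_1$ has its time derivative in $\V^*$. Lemma \ref{trace} then shows that $\gamma=\Tr u\in\T$. By (a) there is $u_2\in\E_+$ with $Tu_2=0$ in $Q$ and $\Tr u_2=\gamma$.

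Lemma \ref{trace} provides $G\in u_2+\V$ with $[G]<\infty$. Since $\partial_t(u_2-G)\in Y$ by \eqref{parts}, Lemma \ref{energy}(a) gives $[u_2-G]<\infty$. Thus $u_2\in B_{\cdot,0}$. Finally $u-u_1-u_2\in B_I$, so $u\in X$.

(c) By \eqref{graph} and Lemma \ref{YZ}, $N(\partial_tu)$ is bounded on the unit ball of $X$. Hence $\Tr:X\to\T$ is bounded, by Lemma \ref{trace}. The other two components are continuous by \eqref{graph} and the continuity of $A:L^p\to L^{p'}$. The solution in (a) lies in $X$ by (b), and $u(0)=u_0$ by Lemma \ref{YZ}(b). So the map is bijective.

By (b), $X$ consists of all $u\in\E_+$ such that $\partial_tu-u_0\otimes\delta_0\in Y$ for some $u_0\in L^2(\Omega)$. It is therefore complete in the norm on the left of \eqref{graph}. By the open mapping theorem this norm is equivalent to $\|\cdot\|_X$. To prove continuity of the inverse, it is thus enough to show that convergence of the data, $(f_k,\gamma_k,u_{0,k})\to(f,\gamma,u_0)$, implies $u_k\to u$ in $\E$.

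By \eqref{apriori} and \eqref{ext}, $u_k$ is bounded in $\E$ and $g_k=E(\gamma_k-\gamma)\to0$ in $\E$. By \eqref{ext} and Lemma \ref{YZ},
\[
Tu_k-Tu-\partial_tg_k=\partial_tz_k+\nabla\cdot F_k,
\]
with $z_k\to0$ in $\V$ and $F_k\to0$ in $L^{p'}$. Then $w_k=u_k-u-g_k-z_k$ lies in $\W$, and $\partial_tw_k=\nabla\cdot(A(\nabla u_k)-A(\nabla u)+F_k)$. Testing with $w_k$ shows that
\[
D_k=(A(\nabla u_k)-A(\nabla u))\cdot(\nabla u_k-\nabla u)\to0\quad\text{in }L^1(Q).
\]
Conditions 3 and 4 give $|\nabla u_k|^p\lesssim D_k+|\nabla u|^p+a_0+a_1^{p'}$. Every subsequence has a further one along which $D_k\to0$ a.e., with an integrable majorant. Along it $\nabla u_k$ is bounded at almost every point, and so tends to $\nabla u$ a.e.\ by strict monotonicity. Dominated convergence gives $\nabla u_k\to\nabla u$ in $L^p$. Since $u_k-u-g_k\in\V$, it follows that $u_k\to u$ in $\E$.

(d) The bound $\lesssim$ follows from \eqref{apriori}, \eqref{ext} and Lemma \ref{YZ}. Conversely, \eqref{reflect} gives $N(\partial_t\tilde u)\lesssim\|\nabla u\|_p^p$. By Lemma \ref{trace} and (iii), both terms containing $\gamma$ are at most $C\|u\|_\E^p$. The function $u_2$ from (b) therefore satisfies $\|u_2\|_\E\lesssim\|u\|_\E$. Lemma \ref{energy}(b), applied to the reflection of $u-u_2$, now gives
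\[
\|u_0\|_2^2\le2\|A(\nabla u)-A(\nabla u_2)\|_{p'}\|\nabla(u-u_2)\|_p\lesssim\|u\|_\E^p.\quad\Box
\]

\begin{corollary}
Let $\Omega$ be regular, $0<t_0<\infty$, $f\in L^{p'}(0,t_0;W^{-1,p'}(\Omega))$ and $u_0\in L^2(\Omega)$. Problem \eqref{problem} on $\Omega\times(0,t_0)$ has a solution in $L^p(0,t_0;W^{1,p}(\Omega))$ if and only if
\[
\gamma\in L^p(0,t_0;\mathcal B)\cap W^{s,q}(0,t_0;L^q(\Gamma)),\qquad s=\frac{1-\beta/p}{q}.
\]
For Lipschitz domains $s=(p-1)/(3p-2)$ and $q=(3p-2)/p$.
\end{corollary}
{\bf Proof.}
Reflect a solution about $t_0$ and extend it by zero outside $(0,2t_0)$. Its time derivative lies in $\V^*+u_0\otimes(\delta_0-\delta_{2t_0})\subset Z$. By Lemma \ref{trace}, $\I$ is finite for its trace. The pairs of times in $(0,t_0)^2$ give the $W^{s,q}$-seminorm of $\gamma$, and those in $(0,t_0)\times(-t_0,0)$ control its $L^q$-norm.

Conversely, extension by zero is bounded from $W^{s,q}(0,t_0)$ to $W^{s,q}(\R)$, since $sq<1$ \cite[Section 1.4.4]{Gr}. So the zero extension of $\gamma$ lies in $\T$. Extend $f$ by zero and apply Theorem \ref{main}(a). $\Box$

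\medskip
We end by showing that the linear extension operator of \cite[Theorem 4.9]{F} has no counterpart for other $p$. Peetre \cite{P} proved a result of this kind for traces of $W^{1,1}$.

\begin{theorem}\label{nolinear}
Let $\Omega$ be regular. The bounded surjection $\Tr:X\to\T$ has a bounded linear right inverse if and only if $p=2$.
\end{theorem}
{\bf Proof.}
For $p=2$, solve the heat equation and use Theorem \ref{main}(c). Now let $p\ne2$.

Let $J\subset\R_+$ be a bounded interval with middle half $J'$, and let $u_J(x)$ be the mean over $J$ of $u\in X$. Take a cut-off $\chi(t)$ that is one on $J'$, is supported in the middle three quarters of $J$, and has $|\chi'|\lesssim1/|J|$. Then $G=\chi(u-u_J)$ satisfies
\[
[G]^2\lesssim[u]_J^2+|J|^{-1}\iint_{\Omega\times J}|u-u_J|^2\lesssim[u]_J^2.
\]
Lemmas \ref{YZ}(a) and \ref{trace}, applied to $G$, give
\begin{equation}\label{local}
\I(\Tr u;J')\lesssim\|u\|_{L^p(J;W^{1,p})}^p+[u]_J^2,
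\end{equation}
with a constant independent of $J$.

Fix a nonzero $\phi\in\D((\frac14,\frac34))$. For $1\le j\le m$ put
\[
J_j=\Big(\frac{j-1}m,\frac jm\Big),\qquad\gamma_j(y,t)=m^{\beta/(pq)}\phi(mt-j+1).
\]
By scaling, $\I(\gamma_j;J_j')=c>0$ and $\|\gamma_j\|_\T\lesssim1$, where we use that $\beta<q$. For any choice of signs, $\sum\pm\gamma_j$ is bounded by $Cm^{\beta/(pq)}\le Cm^{1/q}$, and
\[
\I\Big(\sum\pm\gamma_j\Big)\lesssim m^{\beta/p}\int_0^\infty\min(1,mh)^q\,h^{\beta/p-2}\,dh\lesssim m.
\]
Hence $\|\sum\pm\gamma_j\|_\T\lesssim m^{1/q}$.

Suppose that $L$ is a bounded linear right inverse, and let $u_j=L\gamma_j$. The numbers $\alpha_j=\|u_j\|_{L^p(J_j;W^{1,p})}$ and $\omega_j=[u_j]_{J_j}$ are bounded independently of $j$ and $m$. By convexity, $\alpha_j^p$ and $\omega_j^2$ are at most the averages, over all signs, of the same quantities for $\sum_i\pm u_i$. The intervals $J_j$ are disjoint, so
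\[
\sum_j\alpha_j^p\lesssim m^{p/q},\qquad\sum_j\omega_j^2\lesssim m^{2/q}.
\]
If $p<2$, then $p<q$ and $\min_j\alpha_j\to0$ as $m\to\infty$. If $p>2$, then $2<q$ and $\min_j\omega_j\to0$.

For $\mu>0$, \eqref{local} applied to $\mu u_j$ gives $\mu^q\lesssim\mu^p\alpha_j^p+\mu^2\omega_j^2$. Choosing the minimizing $j$ and letting $m\to\infty$, we get $\mu^q\lesssim\mu^{\max(p,2)}$ for every $\mu>0$. This is false for small $\mu$, since $q<\max(p,2)$. $\Box$

\end{document}
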